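# Convergent Asymptotic Expansions of Charlier, Laguerre and Jacobi Polynomials: A Short Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** López and Temme obtained convergent expansions of the Charlier, Laguerre and Jacobi polynomials whose terms have an asymptotic property for large degree. We prove their three theorems by one argument. Integration by parts acts as a fixed matrix on a finite-dimensional space of polynomials, and the asymptotic property is the vanishing of the first terms of a geometric series in this matrix. Convergence is reduced to that of ordinary power series.

*Mathematics Subject Classification:* 33C45, 41A60, 30B10.

*Keywords & Phrases:* Charlier polynomials, Laguerre polynomials, Jacobi polynomials, asymptotic expansions, saddle points, geometric series.

## 1. Introduction

In [6] López and Temme expanded three families of orthogonal polynomials by developing one factor of a Cauchy integral at the saddle points of the other. Their main results, Theorems 3.1, 4.1 and 5.1, state that the resulting series converge and that the functions in the $k$th term are of relative order $n^{-\lfloor (k+1)/2\rfloor}$, where $n$ is the degree. This estimate of the terms is what "asymptotic property" means, both there and here. We prove all three theorems, under the same numbers.

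In [6] the convergence at two saddle points rests on the two-point Taylor theorem of [5]. The asymptotic property is deduced from recurrences in $k$, found separately for each family. For the Laguerre and Jacobi polynomials these are two coupled systems with eighteen coefficients in all. A survey of related methods is [2].

The present proof needs neither ingredient. The main observation is that division by the saddle point polynomial, followed by integration by parts, *does not raise the degree of a polynomial*. The process can therefore be repeated indefinitely, and it gives a convergent geometric series from which the estimate is read off. All that has to be computed for a given family is one derivative. For the convergence we split a function into its even and odd parts. This also gives the uniformity for unbounded $x$ in the Laguerre case.

The tools have earlier sources. The integration by parts is Bleistein's [1]. In [6] one step of it produces the recurrences, and in §4.3 of that paper it is iterated formally on a non-polynomial amplitude. Johnson-Freyd [4] sums reductions of this kind for integrals with polynomial phase. The exchange of two powers of the variable for one power of $n$ is familiar from the Poisson–Charlier expansion; see [9]. Series in powers of a polynomial go back to Jacobi [3], and taking that polynomial as a new variable is the idea of Nevanlinna's multicentric calculus [7].

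Section 2 contains the general argument, and the next three sections apply it. The last section treats a fourth family.

## 2. An algebraic version of the saddle point method

Let $n$ be a positive integer and let $G=G_n$ be analytic at the origin. For $f$ analytic at the origin we denote by $\Lambda f$ the coefficient of $w^n$ in $fG$:
$$
\Lambda f=\frac1{2\pi i}\int_\Gamma f(w)G(w)\frac{dw}{w^{n+1}},\tag{2.1}
$$
where $\Gamma$ is a small circle around the origin. Given a monic polynomial $q$, we put
$$
\Phi_k=\Lambda(q^k),\qquad \Psi_k=\Lambda(wq^k).\tag{2.2}
$$
In the applications the zeros of $q$ are the saddle points. The first proposition gives the convergence and the second the asymptotic property. In both, the zeros of $q$ may coincide.

**Proposition 2.1.** *Let $q(w)=(w-w_*)^2+b$ with $b$ real, and let $f$ be analytic on the set $|q(w)|<r$, where $r>|q(0)|$. On this set $f$ has a unique locally uniformly convergent expansion $f(w)=\sum_{k\ge0}(A_k+B_kw)q(w)^k$, and*
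$$
\Lambda f=\sum_{k=0}^\infty\,[A_k\Phi_k+B_k\Psi_k].\tag{2.3}
$$
*If $0<\rho<r$ and $|f|\le M$ where $|q|=\rho$, then for all $w$*
$$
|A_k+B_kw|\le M\rho^{-k}\bigl(1+\rho^{-1/2}|q'(w)|\bigr).\tag{2.4}
$$

*Proof.* With $u=w-w_*$ we have $f=E+uB$, where
$$
E=\frac{f(w_*+u)+f(w_*-u)}2,\qquad B=\frac{f(w_*+u)-f(w_*-u)}{2u}.
$$
These are even analytic functions of $u$. Hence they are analytic functions of $t=u^2+b=q(w)$ in the disk $|t|<r$. Their Maclaurin series $\sum E_kt^k$ and $\sum B_kt^k$ give the expansion, with $A_k+B_kw=E_k+uB_k$. Conversely, the even and odd parts of any such expansion yield these Maclaurin series, so it is unique. It converges uniformly near $w=0$, and termwise integration in (2.1) gives (2.3).

For $t=\rho e^{i\theta}$ we have $|u|^2=|t-b|\ge\rho|\sin\theta|$. Thus $|E|\le M$ and $|B|\le M|\rho\sin\theta|^{-1/2}$. The mean value of $|\sin\theta|^{-1/2}$ is at most $2$, because $\sin\theta\ge2\theta/\pi$ on $[0,\pi/2]$. Cauchy's formula now gives $|E_k|\le M\rho^{-k}$ and $|B_k|\le2M\rho^{-k-1/2}$. Since $q'=2u$, this proves (2.4). $\square$

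**Proposition 2.2.** *Suppose that*
$$
(\sigma G)'=(\tau+n\lambda)G,\qquad q=\sigma-w\lambda,\tag{2.5}
$$
*where $\sigma,\tau,\lambda$ are polynomials independent of $n$, $q$ is monic of degree $d\ge1$, $\deg\sigma\le d$ and $\deg\tau<d$. Then, for integers $j,k\ge0$ and $n\ge n_0$,*
$$
|\Lambda(w^jq^k)|\le C\,n^{-\lfloor(k+1)/2\rfloor}\sum_{i=0}^{d-1}|\Lambda(w^i)|.\tag{2.6}
$$
*Here $C$ and $n_0$ depend only on $j,k,d$ and on a bound for the coefficients of $q,\sigma,\tau$.*

*Proof.* Divide a polynomial $p$ by $q$, writing $p=qh+Rp$ with $\deg Rp<d$, and put
$$
Tp=w(\sigma h'+\tau h).
$$
For $F=\sigma hG$, equation (2.5) gives $wF'-nF=(Tp-nqh)G$. The left-hand side has no term in $w^n$. Therefore $\Lambda Tp=n\Lambda(qh)$, that is,
$$
\Lambda p=\Lambda Rp+n^{-1}\Lambda Tp.\tag{2.7}
$$

The linear maps $R$ and $T$ are independent of $n$ and do not raise degrees. We regard them as matrices acting on the polynomials of degree at most $j+kd$, normed by the sum of the moduli of the coefficients. For $n\ge2\|T\|$ we have $n^{-m}T^m\to0$ as $m\to\infty$, and iteration of (2.7) gives
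$$
\Lambda p=\sum_{m=0}^\infty n^{-m}\Lambda RT^mp.\tag{2.8}
$$

Take $p=w^jq^k$. An application of $T$ removes at most two factors $q$, one by division and one by differentiation. Hence $q$ divides $T^mp$ when $2m<k$, and then $RT^mp=0$. So the series (2.8) starts at $m=s=\lfloor(k+1)/2\rfloor$, and
$$
|\Lambda p|\le2\,\|R\|\,\|p\|\Bigl(\frac{\|T\|}n\Bigr)^{s}\,\sum_{i=0}^{d-1}|\Lambda(w^i)|.
$$
Because $q$ is monic, the entries of $R$, $T$ and $p$ are polynomials in the coefficients of $q,\sigma,\tau$. This gives the statement about $C$ and $n_0$. $\square$

## 3. Charlier polynomials in terms of Gamma functions

We use the normalization
$$
e^{-aw}(1+w)^y=\sum_{n=0}^\infty C_n^a(y)\frac{w^n}{n!},\tag{3.1}
$$
and write $(y)_n=y(y+1)\cdots(y+n-1)$.

**Theorem 3.1.** *Let $a,x\in\mathbb C$, $x\ne1$. Then*
$$
C_n^a(nx)=e^{a/(1-x)}\sum_{k=0}^\infty\frac{(-a)^k}{k!}\,\Phi_k,\tag{3.2}
$$
*where*
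$$
\Phi_0=\frac{\Gamma(nx+1)}{\Gamma(nx-n+1)},\qquad
\Phi_k=\frac{\Phi_0}{(1-x)^k}\,{}_2F_1(-k,-n;nx-n+1;1-x).\tag{3.3}
$$
*Removable singularities in $x$ are filled in by continuity. In particular, $\Phi_1=\Phi_0/[(1-x)(nx-n+1)]$. For $k\ge2$,*
$$
[n(x-1)+k]\,\Phi_k=\frac{x(1-k)-k}{x-1}\,\Phi_{k-1}+\frac{x(1-k)}{(x-1)^2}\,\Phi_{k-2}.\tag{3.4}
$$
*For fixed $k$ and $n\to\infty$, uniformly for complex $x$ with $|x-1|\ge\delta>0$,*
$$
\Phi_k=\mathcal O\bigl(n^{-\lfloor(k+1)/2\rfloor}(n|x|)_n\bigr).\tag{3.5}
$$

*Proof.* Take $G=n!\,(1+w)^{nx}$. Then (2.5) holds with
$$
\sigma=\frac{1+w}{1-x},\qquad \tau=\frac1{1-x},\qquad \lambda=\frac x{1-x},\qquad q=w+\frac1{1-x}.
$$
Define $\Phi_k$ by (2.2). By (3.1), $C_n^a(nx)=\Lambda(e^{-aw})=e^{a/(1-x)}\Lambda(e^{-aq})$, and the exponential series gives (3.2).

The coefficients of $q,\sigma,\tau$ are bounded for $|x-1|\ge\delta$. Also, $\Phi_0=nx(nx-1)\cdots(nx-n+1)$ has modulus at most $(n|x|)_n$. So (3.5) follows from Proposition 2.2 with $d=1$.

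It remains to check the two identities, which the estimate did not use. The binomial expansion of $q^k$ gives (3.3), because
$$
\Lambda(w^j)=n!\binom{nx}{n-j}=\Phi_0\,\frac{(-1)^j(-n)_j}{(nx-n+1)_j}.
$$
Formula (3.4) is (2.7) for $p=q^k$. Indeed, $w=q+1/(x-1)$ and $1+w=q+x/(x-1)$, so that
$$
(1-x)\,T(q^k)=w\bigl[(1+w)q^{k-1}\bigr]'
=kq^k+\frac{(k-1)x+k}{x-1}\,q^{k-1}+\frac{(k-1)x}{(x-1)^2}\,q^{k-2}.\qquad\square
$$

## 4. Laguerre polynomials in terms of Hermite polynomials

The polynomial $L_n^{(\alpha)}(y)$ is the coefficient of $w^n$ in $(1-w)^{-\alpha-1}e^{yw/(w-1)}$. All powers have their principal values.

### 4.1. Construction of the expansion

We have $L_n^{(\alpha)}(nx)=\Lambda f$, where
$$
f=(1-w)^{1/2-\alpha},\qquad G=(1-w)^{-3/2}e^{nxw/(w-1)}.
$$
Differentiating $(1-w)^2G$ shows that (2.5) holds with
$$
\sigma=(1-w)^2,\qquad\tau=\tfrac12(w-1),\qquad\lambda=-x,\qquad q=(1-w)^2+xw.\tag{4.1}
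$$
Let $x>1$. Then $q(0)=1<x$, while $q\ge x$ on the cut $[1,\infty)$ of $f$. Proposition 2.1 with $r=x$ gives the expansion of [6],
$$
L_n^{(\alpha)}(nx)=\sum_{k=0}^\infty\,[A_k\Phi_k+B_k\Psi_k].\tag{4.2}
$$
Here $\Phi_0=L_n^{(1/2)}(nx)$ and $\Psi_0=L_{n-1}^{(1/2)}(nx)$. These are expressed in Hermite polynomials by $L_m^{(1/2)}(y^2)=(-1)^mH_{2m+1}(y)/(2^{2m+1}m!\,y)$; see [8, §5.6].

**Theorem 4.1.** *For each $n$, the series (4.2) converges uniformly for $\alpha$ in compact subsets of $\mathbb C$ and $x\ge1+\delta>1$. For fixed $k$ and $n\to\infty$,*
$$
|\Phi_k|+|\Psi_k|=\mathcal O\bigl(n^{-\lfloor(k+1)/2\rfloor}\bigr)\,\bigl[\,|\Phi_0|+|\Psi_0|\,\bigr].\tag{4.3}
$$
*This estimate holds for all complex $x$, uniformly on bounded sets.*

*Proof.* The estimate (4.3) is Proposition 2.2 with $d=2$. Convergence was shown above, so only its uniformity remains.

Choose $0<\eta<\frac12$ with $1+2\eta<(1-\eta)(1+\delta)$, and take $\rho=(1-\eta)x>1$. With $v=1-w$ we have $x-q=v(x-v)$. Hence, where $|q|=\rho$,
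$$
\eta x\le|v|\,|x-v|\le2x.
$$
The second inequality forces $|v|\le2x$, and the first then gives $|v|\ge\eta/3$. Since $f=v^{1/2-\alpha}$ and $|\arg v|<\pi$, we may take for $M$ in (2.4) a constant times a fixed power of $x$.

Let $\Gamma$ be the circle $|w|=\eta/x$. On it $|q|\le1+2\eta$, $|q'|\le2x$ and $|G|\le2^{3/2}e^n$. By (2.1) and (2.4),
$$
|A_k\Phi_k+B_k\Psi_k|\le Cx^N\left(\frac{1+2\eta}{(1-\eta)x}\right)^k,
$$
where $C$ and $N$ depend only on $n$, $\delta$ and the compact set containing $\alpha$. For $k\ge N$ the right-hand side is largest at $x=1+\delta$, where it is the term of a convergent geometric series. $\square$

**Remark 4.2.** The estimate (4.3) is also uniform for $x\ge4$, although [6, Theorem 4.1] does not assert this. Put $\ell_m=L_m^{(1/2)}(nx)$, with $\ell_m=0$ for $m<0$. From the classical relation
$$
(m+1)\ell_{m+1}=(2m+\tfrac32-nx)\ell_m-(m+\tfrac12)\ell_{m-1}
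$$
we get, by induction, $|\ell_{m+1}|\ge(x-3)|\ell_m|$ for $0\le m<n$. With $z=xw$ it follows that $|\Lambda(z^j)|=x^j|\ell_{n-j}|\le4^j|\Phi_0|$.

For $p=q^k$ or $wq^k$ and $s=\lfloor(k+1)/2\rfloor$, equation (2.7) gives $\Lambda p=n^{-s}\Lambda T^sp$, and each of the $s$ divisions merely cancels a factor $q$. As polynomials in $z$, all of $w,q,\sigma,\tau$ have bounded coefficients, and $w\,d/dw=z\,d/dz$. So $T^sp$ has bounded coefficients in $z$, and $\Lambda T^sp=\mathcal O(|\Phi_0|)$ uniformly.

## 5. Jacobi polynomials in terms of Chebyshev polynomials

In this section $x=\cos\theta$ with $0<\theta<\pi$. We start from Rodrigues' formula,
$$
(1-x)^\alpha(1+x)^\beta P_n^{(\alpha,\beta)}(x)=\frac{(-1)^n}{2^nn!}\,\frac{d^n}{dx^n}\bigl[(1-x)^{n+\alpha}(1+x)^{n+\beta}\bigr].
$$

### 5.1. Construction of the expansion

Reading the derivative as a Taylor coefficient, we obtain $P_n^{(\alpha,\beta)}(x)=\Lambda f$, where
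$$
f=\Bigl(1-\frac w{1-x}\Bigr)^{\alpha+1/2}\Bigl(1+\frac w{1+x}\Bigr)^{\beta+1/2},\qquad
G=\frac{\sqrt{1-x^2}}{(-2)^n}\,\bigl[1-(x+w)^2\bigr]^{n-1/2}.
$$
Equation (2.5) holds with
$$
\sigma=1-(x+w)^2,\qquad\tau=-(x+w),\qquad\lambda=-2(x+w),\qquad q=w^2+1-x^2.\tag{5.1}
$$
On the cuts of $f$ the variable $w$ is real and $|w|\ge1-|x|$, so $q\ge q(0)+(1-|x|)^2$ there. Proposition 2.1, with $r$ equal to this lower bound, gives the expansion of [6],
$$
P_n^{(\alpha,\beta)}(x)=\sum_{k=0}^\infty\,[A_k\Phi_k+B_k\Psi_k].\tag{5.2}
$$

The choice $\alpha=\beta=-\frac12$ identifies $\Phi_0$. The choice $\alpha=\beta=\frac12$ in degree $n-1$ identifies $\Psi_0$, because $G_n=-\frac12\sigma G_{n-1}$. These are the Chebyshev cases [8, §4.1]. With $\gamma_n=4^{-n}\binom{2n}n$,
$$
\begin{aligned}
\Phi_0&=P_n^{(-1/2,-1/2)}(x)=\gamma_n\cos n\theta,\\
\Psi_0&=-\tfrac12(1-x^2)P_{n-1}^{(1/2,1/2)}(x)=-\gamma_n\sin\theta\,\sin n\theta.
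\end{aligned}\tag{5.3}
$$

**Theorem 5.1.** *The series (5.2) converges for every $x\in(-1,1)$. For fixed $k$ and $n\to\infty$, uniformly on this interval,*
$$
|\Phi_k|+|\Psi_k|=\mathcal O\bigl(n^{-\lfloor(k+1)/2\rfloor-1/2}\bigr).\tag{5.4}
$$

*Proof.* Convergence was shown above. The coefficients in (5.1) are bounded, and $|\Phi_0|+|\Psi_0|\le2\gamma_n=\mathcal O(n^{-1/2})$. Proposition 2.2 with $d=2$ gives (5.4). $\square$

**Remark 5.2.** In [6] the estimate is stated without the extra factor $n^{-1/2}$. Formula (5.6) of the arXiv version has a misprint: the integral shown there equals $\Lambda(\sigma q^k)/(1-x^2)$. The expansion and the value of $\Psi_0$ given in that paper require $\Psi_k=\Lambda(wq^k)$, as used here. For fixed $x$ the printed integral also satisfies (5.4), by (2.6) with $j=0,1,2$.

## 6. A further example

For $0<c<1$, the Meixner polynomials are defined by
$$
(1-w/c)^y(1-w)^{-y-\beta}=\sum_{n=0}^\infty\frac{(\beta)_n}{n!}M_n(y;\beta,c)\,w^n.
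$$
Take $f=(1-w)^{1-\beta}$ and $G=(1-w/c)^{nx}(1-w)^{-nx-1}$. Then (2.5) holds with
$$
\sigma=(c-w)(1-w),\qquad\tau=w-1,\qquad\lambda=-(1-c)x,\qquad q=\sigma+(1-c)xw.
$$
Let $x>c/(1-c)$. On $[1,\infty)$ we have $q\ge(1-c)x>c=q(0)$. Proposition 2.1 gives the convergent expansion
$$
\frac{(\beta)_n}{n!}M_n(nx;\beta,c)=\sum_{k=0}^\infty\,[A_k\Phi_k+B_k\Psi_k].
$$
By Proposition 2.2 its terms satisfy (4.3), now with $\Phi_0=M_n(nx;1,c)$ and $\Psi_0=M_{n-1}(nx;1,c)$.
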